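\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\poly}{\mathrm{poly}(p)}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\begin{document}

\title{Mixing times of Markov chains on decomposable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard Markov chain on decomposable (chordal) graphs adds or deletes one edge at a time. Whether it mixes rapidly has been open even for the uniform distribution. We show that it does not, and we determine its mixing time up to a polynomial factor: on $p$ labeled vertices, it is $2^{p/2-\{\log_2(p/\log_2p)\}^2+O(\log p)}$. The lower bound holds for every sampler that changes a bounded number of edges per step, including informed, non-reversible and junction tree samplers. Exponential lower bounds are also obtained for multiple-edge moves and for Erd\H{o}s--R\'enyi priors with any fixed edge probability. In contrast, an explicit Metropolis--Hastings chain that redraws the whole neighborhood of one vertex reaches the uniform distribution in polynomial time from every initial graph.
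\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cD$ be the set of decomposable graphs on $p$ labeled vertices, and consider the distribution
\begin{equation}\label{eq:prior}
\pi_\lambda(G)\ \propto\ \lambda^{|G|},\qquad G\in\cD,
\end{equation}
where $|G|$ is the number of edges and $\lambda>0$. This is the Erd\H{o}s--R\'enyi prior restricted to $\cD$, and $\pi_1$ is uniform. Decomposable graphs are popular in graphical modeling because their likelihoods factorize over cliques and separators. The set $\cD$ is too large to enumerate, so it is usually explored by Markov chain Monte Carlo. We ask how many steps such a chain needs to reach equilibrium.

The basic sampler rests on the result of \citet{FL89} that nested decomposable graphs are linked by single-edge changes within $\cD$. \citet{GG99} used these moves for Bayesian model determination. \citet{GT13} took a junction tree as the state and introduced multiple-edge moves. \citet{OPR18} pointed to the mixing difficulties of local moves and developed a sequential method that builds a graph vertex by vertex.

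Much less is known in theory. \citet{KKOU10} showed that the single-edge chain can be exponentially slow when specially chosen edges are forced or forbidden. Their example does not address the unconstrained space. \citet{SB20} proposed chains for the uniform distribution on connected chordal graphs, with and without a treewidth bound. They proved ergodicity and, as evidence that the chains might mix rapidly, proved rapid mixing for trees. \citet{HLV23} noted the lack of mixing guarantees and gave an exact polynomial-time sampler based on dynamic programming. As far as we know, neither a polynomial upper bound nor a superpolynomial lower bound has been proved for the single-edge chain on $\cD$.

This paper settles the question. We find the mixing time of the single-edge chain for the uniform distribution up to a polynomial factor (Theorem \ref{thm:edge}). The lower bound extends to all samplers that change a bounded number of edges, and the multiple-edge moves of \citet{GT13} are also exponentially slow (Theorem \ref{thm:local}). Slow mixing persists for every fixed $\lambda$ (Theorem \ref{thm:weighted}). Finally, we construct a chain with vertex updates that mixes in polynomial time for the uniform distribution (Theorem \ref{thm:vertex}).

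Section \ref{sec:prel} gives notation, background and the two samplers. Section \ref{sec:main} states the results, and Section \ref{sec:disc} discusses what remains open. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Logarithms are to base $2$, the vertex set is $V=\{1,\ldots,p\}$, and $p$ is always sufficiently large. We write $\poly$ for a factor $p^C$, where the constant $C$ may change from line to line. Put
\[
L=\log(p/\log p),\qquad \tau_p=2^{p/2-L^2}.
\]
The neighborhood of $v$ in $G$ is $N_G(v)$, and $N_G[v]=N_G(v)\cup\{v\}$. Deleting a vertex set $X$ gives $G-X$. A set is \emph{complete} if its vertices are pairwise adjacent; the empty set is complete. Let $\omega(G)$ be the largest size of a complete set and $c(G)$ the number of complete sets. A vertex is \emph{simplicial} if its neighborhood is complete, and $S(G)$ is the set of simplicial vertices.

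\subsection{Decomposable graphs}\label{subsec:dec}

A graph is decomposable if it has no induced cycle of length at least four. This property is preserved by deleting a vertex, by adding a simplicial vertex, and by adding a vertex adjacent to all others. We use two classical facts; see \citet[Chapter 2]{L96}.

\medskip\noindent
{\bf (F1)} A decomposable graph that is not complete has two nonadjacent simplicial vertices. Hence every decomposable graph has a \emph{perfect elimination ordering}, in which the set $N^+(u)$ of later neighbors of each vertex $u$ is complete. The ordering can be chosen to end with any given complete set.

\smallskip\noindent
{\bf (F2)} If $G\subset G'$ are decomposable graphs on the same vertex set, the missing edges can be added to $G$ one at a time so that all intermediate graphs are decomposable \citep{FL89}.

\medskip
Let $H$ be a decomposable graph on $V\setminus\{v\}$. We write $H_N$ for the graph obtained by adding $v$ with neighborhood $N$, and call $N$ \emph{admissible} if $H_N\in\cD$. These graphs form the \emph{fiber} of $H$. By (F2), any two of them are joined through $H_\emptyset$ by at most $2p$ single-edge changes within the fiber.

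A nonempty complete set of $H$ consists of its first vertex $u$ and an arbitrary subset of $N^+(u)$. So complete sets of a given size can be counted and sampled uniformly in polynomial time. Moreover, with $\omega=\omega(H)$, we have $\max(p,2^\omega)\le c(H)\le p2^{\omega-1}$ and, for real $s\ge0$,
\begin{equation}\label{eq:large}
\#\{\text{complete sets of size at least }\omega-s\}
\ \le\ 2^{1-\omega}c(H)\sum_{i\le s}\binom{\omega}{i}
\ \le\ p\sum_{i\le s}\binom{\omega}{i}.
\end{equation}
This is trivial for $s\ge\omega$. Otherwise, since $|N^+(u)|\le\omega-1$, the proportion of subsets of $N^+(u)$ with at least $\omega-1-s$ elements is at most $\mathbb P\{\mathrm{Bin}(\omega-1,1/2)\ge\omega-1-s\}$, which gives \eqref{eq:large}. In particular, at most $p^2$ complete sets have size at least $\omega-1$.

A graph is \emph{split} if its vertices can be partitioned into a complete set $K$ and an independent set $I$. Split graphs are decomposable. In two split partitions of one graph, each complete part has at most one vertex outside the other. Thus a graph on at most $p$ vertices has at most $(p+1)^2$ split partitions. Let $\cQ_K$ be the set of graphs with split partition $(K,V\setminus K)$. It is a discrete cube of size $w_{|K|}$, where $w_k=2^{k(p-k)}$.

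\subsection{Samplers}\label{subsec:samplers}

Both samplers below stay put with probability $1/2$. Otherwise, the \emph{edge sampler} $P_E$ chooses a pair of vertices uniformly and flips its adjacency if the result is decomposable.

The \emph{vertex sampler} $P_V$ instead chooses a vertex $v$ uniformly and sets $H=G-v$. It draws $j$ uniformly from $\{0,\ldots,\omega(H)\}$, and a uniform complete set $Q$ of size $j$ in $H$. It then proposes one of the following neighborhoods $N'$, each with probability $1/4$:
\begin{enumerate}
\item[(a)] a uniform complete set of $H$;
\item[(b)] all non-simplicial vertices of $H$, together with a uniform subset of $S(H)$;
\item[(c)] $Q$, together with a uniform subset of the other vertices of $H$;
\item[(d)] $Q$, together with a uniform $i$-subset of $W=S(H)\setminus(Q\cup N_H(z))$, where $z$ is a uniform vertex of $H$ and $i$ is uniform on $\{0,\ldots,|W|\}$.
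\end{enumerate}
Let $q_H$ be the law of $N'$. An admissible proposal is accepted with probability $\min\{1,q_H(N_G(v))/q_H(N')\}$, and other proposals are rejected. Hence, for distinct admissible $N$ and $N'$,
\begin{equation}\label{eq:PV}
P_V(H_N,H_{N'})\ \ge\ \frac1{2p}\min\{q_H(N),q_H(N')\}.
\end{equation}

The mixing time $\tmix$ of a chain is the first time at which its total variation distance from stationarity is at most $1/4$ for every initial state. For $P\in\{P_E,P_V\}$, the matrix $P$ is symmetric, so $\pi_1$ is stationary. The relaxation time $\trel(P)$ is the least constant such that, for all $f:\cD\to\mathbb R$,
\[
\min_{a\in\mathbb R}\sum_{G\in\cD}\{f(G)-a\}^2\le\trel(P)\,\cE_P(f),
\qquad
\cE_P(f)=\sum_{\{G,G'\}}P(G,G')\{f(G)-f(G')\}^2 .
\]
Since $|\cD|\le2^{p^2}$, the standard bounds for lazy reversible chains \citep[Chapter 12]{LP17} give
\begin{equation}\label{eq:relmix}
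(\trel-1)\ln2\ \le\ \tmix\ \le\ O(p^2)\,\trel .
\end{equation}

\section{Main results}\label{sec:main}

Our lower bounds allow auxiliary variables. By a \emph{sampler} we mean a Markov chain $(Z_t)$ on any finite set, with a stationary law $\mu$, together with a map $z\mapsto G(z)\in\cD$. Reversibility is not assumed. In the following conditions, $G$ and $G'$ are the graphs before and after any possible transition.

\medskip\noindent
{\bf (A1)} Under $\mu$, the graph $G(Z)$ is uniform on $\cD$, or uniform on the connected graphs in $\cD$.

\smallskip\noindent
{\bf (A2)} For a constant $r$, the degrees of each vertex in $G$ and $G'$ differ by at most $r$.

\smallskip\noindent
{\bf (B2)} For a constant $\eta\in(0,1/2)$ and each vertex $v$, the set $N_G(v)\triangle N_{G'}(v)$ either has at most $(1/2-\eta)p$ elements or is complete in both $G$ and $G'$.

\medskip
Condition (A1) includes the space of all connected chordal graphs used by \citet{SB20}. Condition (A2) covers additions, deletions and swaps of boundedly many edges, however they are proposed. Condition (B2) is much weaker. It covers the multiple-edge sampler of \citet{GT13}, whose moves add or remove all edges between two complete sets.

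\subsection{Mixing time of edge updates}

\begin{theorem}[Mixing time of the edge sampler]\label{thm:edge}
There is a constant $C$ such that both $\tmix(P_E)$ and $\trel(P_E)$ lie between $p^{-C}\tau_p$ and $p^C\tau_p$. That is,
\[
\log\tmix(P_E)=\frac p2-\Big(\log\frac p{\log p}\Big)^2+O(\log p).
\]
\end{theorem}

\citet{BRW85} proved that all but an exponentially small fraction of decomposable graphs are split. The chain is slow because a vertex can hardly move from one side of the split partition to the other. Their theorem is enough to derive some exponential lower bound, but its error term is far larger than $1/\tau_p$. It also gives no control over a chain started at an atypical graph.

The term $L^2$ has a simple meaning. A vertex that changes sides passes through neighborhoods $(K\setminus A)\cup B$, where essentially no edge joins $A\subset K$ to $B\subset I$. The best route passes through $|A|\approx|B|\approx L$, and there are about $2^{L^2}$ such pairs. This is the bottleneck of balanced independent sets known from the hard-core model on bipartite graphs \citep{DFJ02}. A frozen vertex partition also causes slow mixing for triangle-free graphs \citep{JPPS24}.

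The next result shows that better proposals of a bounded number of edges can gain at most a polynomial factor.

\begin{theorem}[Lower bounds for general samplers]\label{thm:local}
Under (A1) and (A2), $\tmix\ge p^{-C}\tau_p$, where $C$ depends only on $r$. Under (A1) and (B2), $\tmix\ge2^{\gamma p}$, where $\gamma>0$ depends only on $\eta$.
\end{theorem}

Nor does a fixed penalty on edges remove the bottleneck.

\begin{theorem}[Lower bound for Erd\H{o}s--R\'enyi priors]\label{thm:weighted}
For each fixed $\lambda>0$ there is $\gamma>0$ with the following property. If $G(Z)$ has law $\pi_\lambda$ under $\mu$, and no transition changes a degree by more than $\gamma p$, then $\tmix\ge2^{\gamma p}$.
\end{theorem}

\subsection{Rapid mixing of vertex updates}

\begin{theorem}[Rapid mixing of the vertex sampler]\label{thm:vertex}
We have $\tmix(P_V)\le\poly$, and one step of $P_V$ takes $\poly$ operations. The lazy Gibbs sampler, which gives a uniform vertex a uniform admissible neighborhood, also has mixing time at most $\poly$.
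\end{theorem}

Polynomial-time sampling from $\pi_1$ is due to \citet{HLV23}. The point of Theorem \ref{thm:vertex} is that a Markov chain changing the edges at one vertex suffices.

Both upper bounds come from one structural fact, Lemma \ref{lem:select}. Every non-split decomposable graph has a vertex whose neighborhood, given the rest of the graph, belongs to a list much shorter than the list of its admissible neighborhoods. Redrawing this neighborhood spreads out probability mass, so the non-split graphs cannot form a deeper trap than the split ones. We combine this fact with path arguments \citep{S92} and a decomposition of the state space \citep{JSTV04}. Within a fiber we telescope along the chains in (F2), as \citet{NPM19} and \citet{LC20} do for Bayes factors.

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:edge} leaves a polynomial factor undetermined, and we have not optimized the exponent in Theorem \ref{thm:vertex}. For $\lambda\ne1$ we have only a lower bound. The exact exponential rate in that case, and the behavior when $\lambda$ tends to zero with $p$, remain open.

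Our targets are prior distributions. The lower bounds rule out a polynomial mixing guarantee for edge updates that holds for all likelihoods, since the constant likelihood is a counterexample. They do not rule out fast mixing for a posterior concentrated near a sparse graph. The proposals of $P_V$ can be used with any posterior, and it would be useful to know when they help there.

\appendix
\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Redrawing one vertex of a non-split graph}

For a decomposable graph $F$ on $p$ or $p-1$ vertices, put
\[
M(F)=\max\{\omega(F),\,|S(F)|,\,\log p\}.
\]
If $H=G-v$, then
\begin{equation}\label{eq:simp}
S(G)\setminus\{v\}\subset S(H)\subset S(G)\cup N_G(v),\qquad M(G)\le M(H)+1 .
\end{equation}
Every complete set of $H$ is admissible. So is the complement in $H$ of any $R\subset S(H)$: the vertices of $R$ remain simplicial, and after they are deleted $v$ is adjacent to all other vertices. Let $\cT(H)$ be the larger of these two families, with ties broken arbitrarily. Then
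\begin{equation}\label{eq:target}
|\cT(H)|=\max\{c(H),2^{|S(H)|}\}\ \ge\ 2^{M(H)} .
\end{equation}

\begin{lemma}\label{lem:select}
One can select a vertex $v(G)$ in every non-split $G\in\cD$ so that the following holds. For a decomposable $H$ on $V\setminus\{v\}$, let $\cC(H)$ be the family of admissible $N$ such that $H_N$ is not split and $v(H_N)=v$. Then
\begin{enumerate}
\item[(i)] $|\cC(H)|\le2^{-M(H)/200}|\cT(H)|$;
\item[(ii)] $|\cC(H)|\le2^{0.495p}$;
\item[(iii)] $q_H(N)\ge1/\{\poly\,|\cT(H)|\}$ for all $N\in\cC(H)\cup\cT(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\in\cT(H)$, part (iii) follows from proposals (a) and (b). We select $v(G)$ according to the first of four cases that applies. In each case we count the possible sets $N=N_G(v)$ for a fixed $H=G-v$. Write $M=M(H)$, $\omega=\omega(H)$ and $S=S(G)$. Let $Y=\bigcup_{u\in S(H)}N_H[u]$, so that $|Y|\le M^2$.

\smallskip\noindent
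\emph{Case 1: $\omega(G)\ge0.51p$.} Select $v$ in a largest complete set. Then $N$ is the union of a complete set of size $\omega(G)-1\ge\omega-1$ and a subset of the at most $0.49p$ other vertices of $H$. By \eqref{eq:large}, there are at most $p^22^{0.49p}$ possibilities. Proposal (c) gives each a probability at least $2^{-0.49p}/\poly$. Since $M\ge0.51p-1$, the count is $O(M^22^{0.961M})$, and (iii) holds.

\smallskip\noindent
\emph{Case 2: two vertices $u,v\in S$ are adjacent.} Select $v$. Adjacent simplicial vertices have the same closed neighborhood, so $N=N_H[u]$ with $u\in S(H)$. There are at most $M$ possibilities. Each is complete, so proposal (a) gives (iii).

\smallskip
In the remaining cases $S$ is independent. As $G$ is not split, $G-S$ is not complete. By (F1) it has two nonadjacent simplicial vertices $x$ and $z$. Put
\[
A=N_G(x)\cap S,\qquad A'=N_G(z)\cap S,\qquad Q=N_G(x)\setminus S,\qquad U=Q\cup\{x\},
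\]
where $x$ and $z$ are named so that $|A|\le|A'|$. The set $U$ is complete. The sets $A$ and $A'$ are nonempty because $x,z\notin S$. They are disjoint because $x$ and $z$ are nonadjacent.

\smallskip\noindent
\emph{Case 3: $|U|\le0.96M(G)$.} Select any $v\in A$. Its neighborhood is complete, contains $x$ and avoids $S$. Hence $N\subset U$.

Suppose first that some $u\in U$ is simplicial in $H$. Then $N_H[u]$ is a complete set containing $U$. It lies in $N_G[x]=U\cup A$, and $A$ is independent, so $|N_H[u]|\le|U|+1$. Suppose instead that $U\cap S(H)=\emptyset$. Then $S(H)=S\setminus\{v\}$ by \eqref{eq:simp}, and so $U=N_H[x]\setminus S(H)$. Since $x\notin S(H)$, the set $A\setminus\{v\}$ is nonempty, and thus $x\in Y$.

In both situations, $N$ lies in a set of size at most $|U|+1$ taken from a list of at most $2M^2$ sets determined by $H$. We also have $|U|\le0.49p$. If $M(G)\ne|S|$, this follows from $M(G)<0.51p$. If $M(G)=|S|$, it follows from $|U|\le0.96(p-|U|)$. So there are at most $8M^22^{\min(0.96M,\,0.49p)}$ possibilities. Proposal (a) again gives (iii).

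\smallskip\noindent
\emph{Case 4: $|U|>0.96M(G)$.} Select $v=x$, so that $N=Q\cup A$. Since $\omega\le M(G)$ and $|Q|\le\omega$,
\[
|Q|\ge\omega-(0.04\omega+1),\qquad |S|\le M(G)\le(\omega+1)/0.96 .
\]
By \eqref{eq:simp}, $S=S(H)\setminus Q$. Thus $H$ and $Q$ determine $S$, and $M\le M(G)+\omega\le4\omega$.

The binary entropy of $0.04$ is less than $0.243$. So \eqref{eq:large} leaves at most $2(\omega+1)c(H)2^{-0.757\omega}$ choices for $Q$. There are at most $M^2$ choices for $z\in Y$. These choices determine $A'=S\cap N_H(z)$, and $A$ is a subset of $S\setminus A'$ with at most $|A'|$ elements. The number of choices for $A$ is therefore at most
\[
\sum_{i\le|A'|}\binom{|S|-|A'|}{i}\ \le\ \sum_{i\le|S|/2}\binom{|S|-i}{i}\ \le\ \Big(\frac{1+\sqrt5}2\Big)^{|S|}\ \le\ 2\cdot2^{0.724\omega},
\]
because the second sum is a Fibonacci number. In total there are at most $8M^3c(H)2^{-0.033\omega}$ possibilities. This is at most $8M^32^{-0.008M}|\cT(H)|$. It is also at most $8p^42^{0.494p}$, since $c(H)\le p2^\omega$ and $\omega<0.51p$.

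For this $Q$ and $z$, the set $W$ in proposal (d) equals $S\setminus A'$. The product of our bounds on the numbers of choices for $Q$ and $A$ is at most $\poly\,c(H)$. Hence $q_H(N)\ge1/\{\poly\,c(H)\}$.

\smallskip
Adding the four counts and using \eqref{eq:target}, we get
\[
|\cC(H)|\le O(M^32^{-0.008M})\,|\cT(H)|,\qquad |\cC(H)|\le\poly\,2^{0.494p}.
\]
Since $M\ge\log p\to\infty$, parts (i) and (ii) follow.
\end{proof}

For a non-split $G$, let $T(G,\cdot)$ be the law of $H_{N'}$, where $H=G-v(G)$ and $N'$ is uniform on $\cT(H)$. For a split $G$, put $T(G,\cdot)=0$.

\begin{lemma}\label{lem:expand}
There is a constant $\delta>0$ such that, for every $G'\in\cD$,
\[
\sum_GT(G,G')\le\frac14,\qquad\sum_{G:\,\omega(G)\ge p/6}T(G,G')\le2^{-\delta p}.
\]
\end{lemma}

\begin{proof}
Call $v$ eligible if $N_{G'}(v)\in\cT(G'-v)$. The graphs with $v(G)=v$ contribute nothing unless $v$ is eligible. In that case they contribute at most $2^{-M(G'-v)/200}$, by Lemma \ref{lem:select}(i). In the second sum, every contributing $v$ has $M(G'-v)\ge p/6-1$. This proves the second bound.

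For an integer $s\ge1$, we claim that at most $6s$ eligible vertices satisfy $M(G'-v)\le s$. If there is one, then $M(G')\le s+1$. So $G'$ has at most $s+1$ simplicial vertices and, by (F1), at most $sp$ edges. Each vertex under consideration is simplicial in $G'$ or has degree at least $p-1-s$. If $s\le p/4$, this degree is at least $p/2$, so at most $4s$ vertices are of the second kind. If $s>p/4$, the claim is trivial.

The first sum is therefore at most $\sum_{s\ge\log p}6s\,2^{-(s-1)/200}$, which tends to zero.
\end{proof}

\subsection{Upper bounds}

Fix $f:\cD\to\mathbb R$, and let $\bar f_K$ be its average on $\cQ_K$. Define
\begin{align*}
R_1&=\sum_{G,G'}T(G,G')\{f(G)-f(G')\}^2,\qquad
R_2=\sum_K\sum_{G\in\cQ_K}\{f(G)-\bar f_K\}^2,\\
R_3&=\sum_K\sum_{v\notin K}\min(w_{|K|},w_{|K|+1})\,(\bar f_K-\bar f_{K\cup\{v\}})^2 .
\end{align*}

\begin{lemma}\label{lem:reduce}
We have $\min_a\sum_{G\in\cD}\{f(G)-a\}^2\le\poly\,(R_1+R_2+R_3)$.
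\end{lemma}

\begin{proof}
Let $h=\lfloor p/2\rfloor$. After subtracting a constant from $f$, we may assume that the average of $\bar f_K$ over $|K|=h$ is zero. For a non-split $G$,
\[
f(G)^2\le2\sum_{G'}T(G,G')\big[\{f(G)-f(G')\}^2+f(G')^2\big].
\]
By Lemma \ref{lem:expand}, the sum of $f^2$ over non-split graphs is at most $2R_1+\frac12\sum_Gf(G)^2$. Hence
\begin{equation}\label{eq:absorb}
\sum_Gf(G)^2\ \le\ 4R_1+2\sum_{G\text{ split}}f(G)^2\ \le\ 4R_1+2R_2+2\sum_Kw_{|K|}\bar f_K^2 .
\end{equation}

Join each $K$ to a uniform $h$-subset $K^*$ of $V$ by a random path of subsets. First add or delete uniformly chosen elements until the size is $h$. Then alternately add a uniform missing element of $K^*$ and delete a uniform element outside $K^*$. The path has at most $2p$ steps. By the Cauchy--Schwarz inequality,
\[
\sum_Kw_{|K|}\bar f_K^2\ \le\ 2p\sum_J\sum_{v\notin J}\Lambda(J,v)\,(\bar f_J-\bar f_{J\cup\{v\}})^2 .
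\]
Here $\Lambda(J,v)$ is the expected number of steps between $J$ and $J\cup\{v\}$, summed over starting sets $K$ with weights $w_{|K|}$. By symmetry it depends only on $j=|J|$.

If $j<h$, only starting sets of size at most $j$ contribute. If $j>h$, only those of size at least $j+1$ contribute. Both $\binom pk$ and $w_k$ decrease as $k$ moves away from $p/2$, and $w_h\le2w_{h+1}$. So, for every $j$, the total of $\Lambda(J,v)$ over $|J|=j$ and $v\notin J$ is at most $\poly\binom pj\min(w_j,w_{j+1})$. Thus $\Lambda(J,v)\le\poly\min(w_j,w_{j+1})$, and the last sum in \eqref{eq:absorb} is at most $\poly\,R_3$.
\end{proof}

We use the following notation for a term $(K,v)$ of $R_3$. Let $I=V\setminus(K\cup\{v\})$, $k=|K|$ and $m=|I|$. The weight of the term is
\begin{equation}\label{eq:weight}
\min(w_k,w_{k+1})=2^{km+\min(k,m)} .
\end{equation}
Let $\cD_{K,v}$ be the set of $G\in\cD$ such that $(K,I)$ is a split partition of $G-v$. Let $\cE_P^{K,v}$ be the part of $\cE_P(f)$ that comes from pairs in $\cD_{K,v}$. Each graph lies in at most $\poly$ of these sets, so $\sum_{K,v}\cE_P^{K,v}\le\poly\,\cE_P(f)$.

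\begin{proof}[Proof of Theorem \ref{thm:edge}]
The lower bounds follow from \eqref{eq:relmix} and Theorem \ref{thm:local}, which is proved in Section \ref{subsec:lower}. For the upper bounds, let $P=P_E$. By Lemma \ref{lem:reduce} and \eqref{eq:relmix}, it is enough to show that $R_i\le\poly\,\tau_p\,\cE_P(f)$ for $i=1,2,3$. Note that $P(G,G')=1/\{p(p-1)\}$ whenever $G,G'\in\cD$ differ in one edge.

If $G$ and $G'$ lie in one fiber, telescoping along a path in that fiber bounds $\{f(G)-f(G')\}^2$ by $\poly$ times the part of $\cE_P(f)$ within the fiber. The terms of $R_1$ with $G-v(G)=H$ have total weight $|\cC(H)|$. Each single-edge change belongs to two fibers. So Lemma \ref{lem:select}(ii) gives $R_1\le\poly\,2^{0.495p}\cE_P(f)$. The Poincar\'e inequality on each cube $\cQ_K$ gives $R_2\le\poly\,\cE_P(f)$.

Now fix a term $(K,v)$ of $R_3$. Suppose that a random path of at most $3p$ single-edge changes in $\cD_{K,v}$ starts uniformly on $\cQ_K$, ends uniformly on $\cQ_{K\cup\{v\}}$, and visits each graph with probability at most $\rho$. The Cauchy--Schwarz inequality then gives
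\begin{equation}\label{eq:path}
(\bar f_K-\bar f_{K\cup\{v\}})^2\le\poly\,\rho\,\cE_P^{K,v}.
\end{equation}
Let $H$ be uniform among the $2^{km}$ graphs with split partition $(K,I)$. A path within the fiber of $H$ achieves $\rho=2^{-km}$. By \eqref{eq:weight}, this suffices when $\min(k,m)\le0.49p$. It remains to achieve
\begin{equation}\label{eq:rho}
\rho\le\poly\,2^{-km-L^2}\qquad\text{when }k,m>0.49p .
\end{equation}

Let $\ell=\lfloor L\rfloor$. Then $k/\ell$ and $m/\ell$ are at least $2^{\ell-2}$, so
\begin{equation}\label{eq:binom}
\min\Big\{\binom kj,\binom mj\Big\}\ge2^{j(\ell-2)}\qquad(0\le j\le\ell).
\end{equation}
Independently of $H$ and of each other, draw uniform orderings $x_1,\ldots,x_k$ of $K$ and $y_1,\ldots,y_m$ of $I$, and integers $a_0\sim\mathrm{Bin}(k,1/2)$ and $b_0\sim\mathrm{Bin}(m,1/2)$. Put $A_j=\{x_1,\ldots,x_j\}$ and $B_j=\{y_1,\ldots,y_j\}$. The first half of the path starts from $H_{K\setminus A_{a_0}}$ and has two stages.
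\begin{enumerate}
\item Pass through the graphs $H_{K\setminus A_j}$ as $j$ moves by unit steps from $a_0$ to $\ell$.
\item For $b=1,\ldots,\ell$, delete the edges between $y_b$ and $A_\ell$ one at a time, and then add the edge $vy_b$.
\end{enumerate}
The second half, read backwards, starts from $H_{K\cup B_{b_0}}$ and moves in the same way to $H_{K\cup B_\ell}$. Then, for $a=1,\ldots,\ell$, it deletes the edges between $x_a$ and $B_\ell$ one at a time, followed by the edge $vx_a$. The two halves end at the same graph, and their total length is at most $3p$.

In every graph on the path, $v$ has neighborhood $(K\setminus A)\cup B$ with $A\subset K$, $B\subset I$ and no edge between $A$ and $B$. Such a graph is decomposable. Indeed, we can delete first $I\setminus B$ and then $A$ as simplicial vertices, and what remains is split.

A given graph with $|A|=j$ is visited in stage 1 with probability at most
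\[
2^{-km}\,\mathbb P(j\text{ lies between }a_0\text{ and }\ell)\Big/\binom kj\ \le\ p\,2^{-km}\Big/\binom k\ell .
\]
For $\ell\le j\le k/2$, this holds because $\binom kj\ge\binom k\ell$. For other $j$, the probability on the left is a binomial tail and is at most $p\binom kj2^{-k}$.

In round $b$ of stage 2, we have $A=A_\ell$ and $B=B_j$ with $j\in\{b-1,b\}$. Apart from edges at $v$, the current graph agrees with $H$ outside $A_\ell\times B_b$. A given graph determines $A_\ell$, $j$ and $B_j$, and leaves at most $2p$ choices for $(b,y_b)$. So it is visited in stage 2 with probability at most
\[
2p\cdot2^{\ell(j+1)-km}\Big/\Big\{\binom k\ell\binom mj\Big\}.
\]
By \eqref{eq:binom}, both bounds are at most $2p\cdot2^{-km-\ell^2+5\ell}$. The same estimates hold for the second half, with $K$ and $I$ exchanged. This proves \eqref{eq:rho}. Combining \eqref{eq:weight}--\eqref{eq:rho} and summing over $(K,v)$ gives $R_3\le\poly\,\tau_p\,\cE_P(f)$.
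\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
Let $P=P_V$. By Lemma \ref{lem:select}(iii) and \eqref{eq:PV}, $T(G,G')\le\poly\,P(G,G')$ for $G\ne G'$. Hence $R_1\le\poly\,\cE_P(f)$.

Let $|K|=k$. By the Efron--Stein inequality, the term of $R_2$ indexed by $K$ is at most the sum of $2^{-k}\{f(G)-f(G')\}^2$ over pairs in $\cQ_K$ that differ only in the edges at one vertex $u\notin K$. For such a pair, $c(G-u)\le p2^k$, so proposal (a) gives $P(G,G')\ge2^{-k}/\poly$. Hence $R_2\le\poly\,\cE_P(f)$.

By Jensen's inequality and \eqref{eq:weight}, the term $(K,v)$ of $R_3$ is at most
\[
2^{-\max(k,m)}\sum_H\sum_{N\subset K}\sum_{B\subset I}\{f(H_N)-f(H_{K\cup B})\}^2,
\]
where $H$ ranges over the graphs with split partition $(K,I)$. Proposal (a) gives $q_H(N)\ge2^{-k}/\poly$. Since $k\ge\omega(H)-1$, proposal (c) and \eqref{eq:large} give $q_H(K\cup B)\ge2^{-m}/\poly$. The term is therefore at most $\poly\,\cE_P^{K,v}$. Lemma \ref{lem:reduce} and \eqref{eq:relmix} now give $\tmix(P_V)\le\poly$.

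On each fiber, the Dirichlet form of any reversible kernel is at most twice that of exact resampling. So the Gibbs sampler has relaxation time at most $2\trel(P_V)$.

For the cost of a step, sampling was covered in Section \ref{subsec:dec}, and decomposability can be tested by deleting simplicial vertices. It remains to evaluate $q_H(N)$. Proposals (a) and (b) are immediate. Proposal (c) needs only the numbers of complete sets of each size in $N$ and in $H$. For (d), fix $z$ and let $S'=S(H)\setminus N_H(z)$. The sets $Q$ that can produce $N$ are the complete sets $(N\setminus S')\cup R$ with $R\subset N\cap S'$. The contribution of each depends only on $|R|$. There are none unless $N\setminus S'$ is complete. In that case $R$ ranges over the complete sets among those vertices of $N\cap S'$ that are adjacent to all of $N\setminus S'$. These can be counted by size in polynomial time.
\end{proof}

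\subsection{Lower bounds}\label{subsec:lower}

Call $G$ \emph{$\epsilon$-typical} if it has a split partition $(K,I)$ such that $|K|$, the degrees in $K$ and the degrees in $I$ are within $\epsilon p$ of $p/2$, $3p/4$ and $p/4$, respectively. Part (i) of the next lemma is due to \citet{BRW85}, with a better constant. We obtain it along with part (ii).

\begin{lemma}\label{lem:structure}
Let $G$ be uniform on $\cD$.
\begin{enumerate}
\item[(i)] $G$ is split with probability at least $1-2^{1-\delta p}$.
\item[(ii)] There is a constant $s$ such that, with probability at least $1-2^{-p}$, the graph $G-X$ is split for some $X$ with $|X|\le s$.
\item[(iii)] $2^{p^2/4+p}/\poly\le|\cD|\le2^{p^2/4+p+1}$.
\item[(iv)] For fixed $\epsilon>0$, $G$ is $\epsilon$-typical with probability $1-2^{-\Omega(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reveal a graph in the reverse of a perfect elimination ordering. This shows that at most $p!\,(p2^{p/5})^p$ graphs in $\cD$ have $\omega\le p/5$. Since $|\cD|\ge2^{\lfloor p^2/4\rfloor}$, they form a fraction $2^{-\Omega(p^2)}$ of $\cD$.

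Let $\mathcal N_j$ be the set of $G\in\cD$ such that $\omega(G)\ge p/6+j$ and $G-X$ is non-split for all $|X|\le j$. If $j\ge1$, $G\in\mathcal N_j$ and $T(G,G')>0$, then $G'\in\mathcal N_{j-1}$, because the two graphs differ only at one vertex. Summing $T$ over $G\in\mathcal N_j$ and using Lemma \ref{lem:expand} gives $|\mathcal N_j|\le2^{-\delta p}|\mathcal N_{j-1}|$. Likewise $|\mathcal N_0|\le2^{-\delta p}|\cD|$. This proves (i), and (ii) with $s=\lceil2/\delta\rceil$.

The sum $\sum_k\binom pkw_k$ counts each split graph between $1$ and $(p+1)^2$ times, and $w_k=2^{p^2/4-(k-p/2)^2}$. Together with (i), this gives (iii). For a uniform pair $(K,G)$ with $G\in\cQ_K$, the formula for $w_k$ and Hoeffding's inequality show that $G$ is $\epsilon$-typical with probability $1-2^{-\Omega(p)}$. This gives (iv).
\end{proof}

We also need the following observation.

\medskip\noindent
{\bf (F3)} Suppose that $H-X$ has split partition $(K,I)$ and that $N$ is admissible for $H$. Put $A=K\setminus N$ and $B=I\cap N$. Then at most one vertex of $B$ has a neighbor in $A$.

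\medskip\noindent
Indeed, two such vertices would be nonadjacent and joined by a path with interior in $A$. A shortest such path forms, together with $v$, an induced cycle of length four or five.

\begin{lemma}\label{lem:degree}
Let $G$ be uniform on $\cD$. For fixed $r$ and each $v\in V$,
\[
\mathbb P\big\{\,\big||N_G(v)|-p/2\big|\le r\,\big\}\ \le\ \poly/\tau_p .
\]
\end{lemma}

\begin{proof}
For a decomposable $H$ on $V\setminus\{v\}$, let $\nu(H)\le2^{p-1}$ be the number of admissible $N$ with $||N|-p/2|\le r$. Put $\Gamma=2^{(p-1)^2/4+p}$. By Lemma \ref{lem:structure}(iii), there are at most $\Gamma$ graphs $H$, and it is enough to prove that
\begin{equation}\label{eq:nu}
\sum_H\nu(H)\le\poly\,2^{L^2}\Gamma .
\end{equation}

We first treat non-split $H$, applying Lemma \ref{lem:structure} with $p-1$ vertices. The graphs that cannot be made split by deleting at most $s$ vertices contribute at most $\Gamma$. For each other graph, fix $X$ with $|X|\le s$ and a split partition $(K,I)$ of $H-X$. Call $H$ irregular if $||K|-p/2|>p^{2/3}$, or if some subsets of $K$ and of $I$, each of size at least $p^{2/3}$, have no edge between them.

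There are $2^{O(p)}$ choices for all these sets and for the edges at $X$. So at most $2^{p^2/4-p^{4/3}+O(p)}$ graphs are irregular, and they contribute $o(\Gamma)$. For any other $H$, (F3) gives $\min(|A|,|B|)\le p^{2/3}+1$. The condition on $|N|$ gives $||A|-|B||\le p^{2/3}+r+s$. Hence $\nu(H)\le2^{O(p^{2/3}\log p)}$. By Lemma \ref{lem:structure}(i), these non-split graphs also contribute $o(\Gamma)$.

Now let $H$ be uniform among the graphs with a given split partition $(K,I)$, where $|K|=k$. By (F3), a set $(K\setminus A)\cup B$ with $|A|=a$ and $|B|=b$ is admissible with probability at most $p2^{-a(b-1)}$. Therefore
\[
\sum_{H\text{ split}}\nu(H)\ \le\ p\,\Gamma\sum_{k,a,b}2^{-\{k-(p-1)/2\}^2}\binom pa\binom pb2^{-a(b-1)},
\]
where the sum is restricted to $|k-a+b-p/2|\le r$. Under this restriction,
\[
\{k-(p-1)/2\}^2\ge(a-b)^2-(2r+1)(a+b).
\]
Also $(a-b)^2+ab\ge(a^2+b^2)/2$. Each summand is thus at most $2^{g(a)+g(b)}$, where
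\[
g(a)=a\log(Cp/a)-a^2/2,\qquad g(0)=0,\qquad C=2^{2r+2}e .
\]
Since $a\log\{(\log p)/a\}\le\log p$, we have
\[
g(a)\le a(L+\log C)-a^2/2+\log p\le L^2/2+O(\log p).
\]
There are at most $p^3$ summands, so \eqref{eq:nu} follows.
\end{proof}

The next lemma is a form of the usual bottleneck argument.

\begin{lemma}\label{lem:frozen}
Consider a sampler whose stationary graph law is invariant under relabeling. For a threshold $d$, let $D(G)$ be the set of vertices of degree greater than $d$. Suppose that $D(G)\notin\{\emptyset,V\}$ with stationary probability $1-o(1)$. Suppose also that, for some set of ``bad'' graphs of stationary probability at most $\beta$, every transition between two graphs that are not bad preserves $D$. Then $\tmix\ge1/(4\beta)-2$.
\end{lemma}

\begin{proof}
Let $(t+1)\beta\le1/4$. With probability at least $3/4$, the stationary chain meets no bad graph up to time $t$. So there is an initial state $z$ from which $D(G(Z_t))=D(G(z))$ with probability at least $3/4$. By symmetry, each value of $D$ other than $\emptyset$ and $V$ has stationary probability at most $1/p$. Those two values have probability $o(1)$. The total variation distance at time $t$ is therefore at least $3/4-o(1)$.
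\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We apply Lemma \ref{lem:frozen} with $d=p/2$. For small $\epsilon$, an $\epsilon$-typical graph is connected and has $D(G)=K$. By Lemma \ref{lem:structure}(iv), the condition on $D$ holds, and conditioning on connectedness at most doubles any probability.

Under (A2), call a graph bad if some degree is within $r$ of $p/2$. A transition from any other graph preserves $D$. Lemma \ref{lem:degree} gives $\beta\le\poly/\tau_p$.

Under (B2), let $\epsilon=\min(\eta,0.01)/4$ and call a graph bad if it is not $\epsilon$-typical. Then $\beta=2^{-\Omega(p)}$. Suppose that a transition between typical graphs $G$ and $G'$ changes $D$. Since (B2) is symmetric in the two graphs, we may assume that some $v$ lies in $D(G')\setminus D(G)$. The set $N_{G'}(v)\setminus N_G(v)$ has at least $(1/2-2\epsilon)p$ elements, so it is complete in $G$ by (B2). Let $(K,I)$ be the typical partition of $G$. Then $v\in I$, and all but at most one element of that set lie in $K\setminus N_G(v)$. But $|K\setminus N_G(v)|\le(1/4+2\epsilon)p$, a contradiction.
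\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Constants in this proof may depend on $\lambda$. Give a graph the weight $\lambda^{|G|}$ and a neighborhood $N$ the weight $\lambda^{|N|}$. Put $\theta=\lambda/(1+\lambda)$ and
\[
\psi(x)=\tfrac12x^2\log\lambda+x(1-x)\log(1+\lambda),\qquad
\kappa=\frac{\log(1+\lambda)}{2\log(1+\lambda)-\log\lambda}\in(0,1).
\]
The quadratic $\psi$ is strictly concave and is maximized at $\kappa$. The cube $\cQ_K$ has weight $2^{p^2\psi(|K|/p)+O(p)}$. So the total weight of $\cD$ is at least $2^{p^2\psi(\kappa)-O(p)}$.

We first show that $G\sim\pi_\lambda$ is nearly split. For each $G$, fix a largest complete set $K$, of size $k$, and a perfect elimination ordering that ends with $K$. If the first later neighbor of $u\notin K$ exists and lies outside $K$, call it the parent of $u$. Then $N^+(u)$ lies in $\{u'\}\cup N^+(u')$ if $u$ has a parent $u'$, and in $K$ otherwise. Call $u\notin K$ heavy if $|N^+(u)|\ge(1+\theta)k/2$. Call it deficient if it is heavy or has a parent that is not heavy.

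There are $2^{O(p\log p)}$ choices for $K$, the ordering, the parents and the heavy vertices. Given these choices, reveal the sets $N^+(u)$, $u\notin K$, in reverse order. Each is a subset of a known set of size at most $k$, so its possible values have total weight at most $(1+\lambda)^k$. For a deficient vertex, this bound improves by a factor $O(2^{-c_1k})$ with $c_1>0$. For a heavy vertex this is Hoeffding's inequality. For the other deficient vertices, the known set has at most $(1+\theta)k/2+1$ elements.

Hence the graphs with $\omega=k$ and at least $\sqrt p$ deficient vertices have total weight at most
\[
2^{p^2\psi(k/p)-c_1k\sqrt p+O(p\log p)} .
\]
Considering $k\ge\kappa p/2$ and $k<\kappa p/2$ separately, we see that these graphs have probability $2^{-\Omega(p^{3/2})}$.

For any other graph, let $X$ be the set of parents. Each parent is deficient or has a deficient child, so $|X|\le2\sqrt p$. If two vertices outside $K$ are adjacent, following parents from the earlier one leads to the later one, which therefore lies in $X$. Thus $G-X$ has the split partition $(K,I)$, where $I=V\setminus(K\cup X)$.

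Call such a graph regular if the following three properties hold:
\begin{enumerate}
\item $||K|-\kappa p|\le p^{0.8}$;
\item any subsets of $K$ and of $I$, each of size at least $p^{0.8}$, are joined by an edge;
\item the edge density between $K$ and $I$ is within $p^{-0.2}$ of $\theta$.
\end{enumerate}
The choices of the sets and of the edges at $X$ contribute a factor $2^{O(p^{1.5})}$ to the weight. Failure of a property costs a factor $2^{-\Omega(p^{1.6})}$. For the first property this follows from the concavity of $\psi$. Given the first, it follows for the other two because, after normalization, the edges between $K$ and $I$ are independent with probability $\theta$. So $G$ is regular with probability $1-2^{-\Omega(p^{3/2})}$.

In a regular graph, the average degrees in $K$ and $I$ are $\{\kappa+\theta(1-\kappa)+o(1)\}p$ and $\{\theta\kappa+o(1)\}p$. Thus $D(G)\notin\{\emptyset,V\}$ for the threshold $d=\kappa p$.

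Finally, fix $v$ and condition on $G-v=H$, where $H$ has a regular extension. Take the sets $X,K,I$ of that extension and remove $v$ from them. Let $N$ be admissible with $||N|-\kappa p|\le\gamma p$. By (F3) and regularity, both $K\setminus N$ and $I\cap N$ have at most $2\gamma p$ elements. These neighborhoods therefore have total weight at most $\lambda^{\kappa p}2^{\xi(\gamma)p+o(p)}$, where $\xi(\gamma)\to0$ as $\gamma\to0$. The subsets of $K$ are all admissible and have total weight $(1+\lambda)^{\kappa p+o(p)}$. The conditional probability that the degree of $v$ is within $\gamma p$ of $\kappa p$ is thus at most
\[
\theta^{\kappa p}\,2^{\xi(\gamma)p+o(p)},
\]
which is $2^{-\Omega(p)}$ for small $\gamma$.

Call a graph bad if some degree is within $\gamma p$ of $\kappa p$. A union bound over $v$ gives $\beta=2^{-\Omega(p)}$. Lemma \ref{lem:frozen} proves the theorem, after decreasing $\gamma$ if necessary.
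\end{proof}

\end{document}
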